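\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\title{Cycle spaces of $G$-orbits in flag manifolds:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\GC}{G^{\mathbb C}}
\newcommand{\KC}{K^{\mathbb C}}
\newcommand{\OAG}{\Omega_{AG}}
\newcommand{\oag}{\omega_{AG}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a non-compact simple real form of $\GC$, not of Hermitian type, and
let $Z$ be a flag manifold of $\GC$. By work of Huckleberry and Ntatin and of
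Matsuki, the cycle space of every $G$-orbit $\gamma\neq Z$ is the
Akhiezer--Gindikin domain. We give a short proof which starts from the duality
of orbits. One inclusion is obtained by integrating a vector field on $Z$. The
other comes from an incidence hypersurface and an estimate for the logarithmic
derivative of its equation. No description of the boundary of the domain is
needed.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction and Notation}

Let $\GC$ be a connected complex semisimple group, $Z=\GC/Q$ one of its flag
manifolds, and $G$ a connected real form which is simple and non-compact. Fix a
Cartan decomposition $\fg=\fk\oplus\fp$ with involution $\theta$ and a
compatible Iwasawa decomposition $G=KAN$. We write $\KC\subset\GC$ for the
complexification of $K$ and $U$ for the compact real form with Lie algebra
$\fu=\fk\oplus i\fp$.

\medskip\noindent
A $G$-orbit $\gamma$ and a $\KC$-orbit $\kappa$ in $Z$ are called \emph{dual}
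if $\kappa\cap\gamma$ is non-empty and compact. We use Matsuki's duality
theorem (\cite{M1}, see also \cite{MUV}) in the following form:
\emph{Both groups have finitely many orbits in $Z$, and duality is a bijection
between the two sets of orbits. Dual orbits meet in a single $K$-orbit. For
dual pairs $(\gamma,\kappa)$ and $(\gamma',\kappa')$ one has
$\gamma\subset\cl(\gamma')$ if and only if $\kappa'\subset\cl(\kappa)$.}

\medskip\noindent
For a dual pair $(\gamma,\kappa)$ put
\[
E(\gamma):=\{g\in\GC:\ g\kappa\cap\gamma\text{ is non-empty and compact}\}.
\]
The \emph{cycle space} $C(\gamma)$ is the component of the identity in the
interior of $E(\gamma)$. It is to be compared with the Akhiezer--Gindikin
domain
\[
\OAG:=G\exp(i\oag)\KC,\qquad
\oag:=\{X\in\fa:\ |\alpha(X)|<\tfrac{\pi}{2}\text{ for all }\alpha\in\Phi\},
\]
where $\Phi$ is the set of roots of $\fa$ in $\fg$. This is a connected open
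subset of $\GC$ (\cite[Prop.~4]{AG}). All of these sets are right
$\KC$-invariant and could equally be viewed in $\GC/\KC$; we keep them in the
group.

\medskip\noindent
Our starting point, proved in \S\ref{deformation}, is that translation by an
element of $\OAG$ does not change the relative position of the two orbit
decompositions.

\begin{prop}\label{isotopy}
For every $g\in\OAG$ there is a diffeomorphism $\varphi$ of $Z$ such that
$\varphi(\gamma)=\gamma$ for all $G$-orbits $\gamma$ and
$\varphi(\kappa)=g\kappa$ for all $\KC$-orbits $\kappa$. In particular,
$\OAG\subset E(\gamma)$ for every $\gamma$.
\end{prop}

\noindent
The main result (Thm.~\ref{main}) is that $C(\gamma)=\OAG$ whenever $G$ is not
of Hermitian type and $\gamma\ne Z$. This is the main theorem of Huckleberry
and Ntatin (\cite{HN}). The condition $\gamma\neq Z$ is not displayed there,
but it is necessary: if $G$ is transitive on $Z$, as $SL_2(\mathbb H)$ is on
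$\mathbb P_3(\mathbb C)$, then $C(Z)=\GC$. We prove the slightly stronger form
conjectured by Gindikin and Matsuki (\cite{GM1}) and established by Matsuki
(\cite{M3}, \cite{M4}), in which one does not pass to the interior of
$E(\gamma)$.

\medskip\noindent
In the earlier proofs the inclusion $\OAG\subset C(\gamma)$ is obtained in two
stages. The closed orbit in the full flag manifold is treated by minimizing an
invariant function on $\OAG$ (\cite{H}, \cite{M2}), and the result is then
transferred to the other orbits (\cite{GM1}). The opposite inclusion is reduced
to a theorem on Borel-invariant hypersurfaces, due to Fels and Huckleberry
(\cite{FH}) and reproved in \cite{M3}. Both proofs of that theorem rest on a
description of the generic points of $\bd(\OAG)$ by Jordan decompositions and
$\mathfrak{sl}_2$-triples, and \cite{FH} also uses Kobayashi hyperbolicity. The
reduction is made in \cite{HN} by a trace transform and a lifting of cycle
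spaces (on the latter see \cite[Remark~1.6]{M3}, and also \cite{N}). In
\cite{M4} it is made by an induction along simple roots, with the closed
$G$-orbit handled separately in \cite{M3}.

\medskip\noindent
Here Prop.~\ref{isotopy} gives the first inclusion for all orbits at once, the
reduction is carried out directly in $Z$, and the hypersurface theorem
(Prop.~\ref{hypersurface}) follows from one estimate which applies to every
boundary point. None of the results of the preceding paragraph is used, but
several ideas are borrowed. The Schubert varieties and incidence hypersurfaces
of \S\ref{incidence} come from \cite{HW} and \cite{HN}, and their enlargement
by minimal parabolic subgroups from \cite{GM2}. The plan of proving that an
intersection stays connected over $\cl(\OAG)$ is Matsuki's
(\cite[Thm.~1.4]{M4}), as is the use of the boundary of $\kappa$ (\cite{M3},
\cite{M5}). Our proof of connectedness is a variant of Zariski's connectedness
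argument. The identity (\ref{span}) is essentially \cite[Lemma~2]{M2}, and we
integrate it in the manner of the classical isotopy lemmas of Ehresmann and
Thom. The seminorms in \S\ref{contraction} are an explicit substitute for the
Kobayashi metric of \cite{H} and \cite{FH}; compare also the argument with
sequences in \cite[\S2]{FH}, which goes back to Barchini (\cite{B}).

\section{Incidence hypersurfaces}\label{incidence}

Let $B$ be a Borel subgroup of $\GC$ containing $AN$. A \emph{Schubert variety}
is the closure of a $B$-orbit in $Z$, or equivalently an irreducible closed
$B$-invariant subvariety. The Iwasawa decomposition has two consequences for a
Schubert variety $S$ and a dual pair $(\gamma',\kappa')$.

\begin{itemize}
\item[(a)] $B\KC$ is open and dense in $\GC$, and if $S$ meets $\kappa'$, then
$\dim S\ge\codim\kappa'$. Indeed $\mathfrak b+\fk^{\mathbb C}=\fg^{\mathbb C}$,
so $B$-orbits and $\KC$-orbits are transversal.
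\item[(b)] If $S$ meets $\gamma'$, then it meets $\kappa'$. Indeed $G=ANK$
gives $\gamma'=AN\cdot(\kappa'\cap\gamma')$.
\end{itemize}

\noindent
Now fix a dual pair $(\gamma,\kappa)$ with $\gamma\neq Z$, so that also
$\kappa\ne Z$. Define a non-empty closed $\KC$-invariant subvariety of $Z$ by
\[
L:=\begin{cases}
\kappa&\text{if $\kappa$ is closed,}\\
\cl(\kappa)\setminus\kappa&\text{otherwise.}
\end{cases}
\]
There is a Schubert variety $S_0$ which misses $L$ and, if $\kappa$ is not
closed, meets $\kappa$. For closed $\kappa$ the $B$-fixed point will do, by
(a). Otherwise, since the Schubert classes span the homology of $Z$, some $S_0$
of dimension $\codim\kappa$ meets $\cl(\kappa)$. By (a) it misses $L$, which
consists of orbits of larger codimension.

\smallskip\noindent
From now on, $Y$ is a Schubert variety which is maximal among those that
contain $S_0$ and miss $L$.

\begin{lem}\label{divisor}
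There is an irreducible algebraic hypersurface $H=BH\KC$ in $\GC$ such that
$xL\cap Y\ne\emptyset$ for all $x\in H$.
\end{lem}

\begin{proof}
For a Schubert variety $S$, the set
$J(S):=\{x\in\GC:xL\cap S\neq\emptyset\}$ is Zariski closed and
$(B\times\KC)$-invariant. The parabolic subgroups $P\supset B$ with
$P/B\cong\mathbb P_1$ generate $\GC$, and $Y\neq Z$, so one of them does not
stabilize $Y$. Then $PY$ is a Schubert variety strictly larger than $Y$, and
therefore it meets $L$. Thus $J(PY)$ contains $B\KC$, and
\[
P\cdot J(Y)=J(PY)=\GC .
\]
As $\GC$ is then the image of $P\times_BJ(Y)$, we have
$\dim J(Y)\geq\dim\GC-1$. Since $1\notin J(Y)$, some irreducible component $H$
of $J(Y)$ is a hypersurface. It is invariant because $B\times\KC$ is connected.
\end{proof}

\noindent
Put $T:=GY$. Since $Y$ is $AN$-invariant, $T=KY$. Hence $T$ is compact and
misses $L$.

\begin{lem}\label{slice}
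If $\kappa$ is not closed, then $\gamma$ is an open subset of $T$ and
$\cl(\kappa)\cap T=\kappa\cap\gamma$.
\end{lem}

\begin{proof}
The set $\cl(\kappa)\cap T=\kappa\cap T$ is compact and non-empty. Let
$\gamma'\neq\gamma$ be a $G$-orbit in $T$. It meets $Y$, and by (b) so does its
dual $\kappa'$. Hence $\kappa'\not\subset\cl(\kappa)$, and duality gives
$\gamma\cap\cl(\gamma')=\emptyset$. Thus $T\setminus\gamma$ is closed.

Suppose that $T\setminus\gamma$ meets $\kappa$. Among its orbits which do so,
choose $\gamma'$ minimal for the closure order. Then
$\kappa\cap\gamma'=\kappa\cap\cl(\gamma')$ is compact, so $\gamma'$ is dual to
$\kappa$, which is absurd. Therefore $\emptyset\ne\kappa\cap T\subset\gamma$,
and in particular $\gamma\subset T$.
\end{proof}

\section{Cycle deformation}\label{deformation}

For $\xi\in\fg^{\mathbb C}$ we denote by $\xi.z\in T_zZ$ the value at $z$ of
the associated vector field. Suppose that a curve in $Z$ satisfies
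$\dot z(t)=\xi(t).z(t)$, with $\xi(t)$ a smooth curve in the Lie algebra of a
subgroup. Then it stays in one orbit of that subgroup, because $z(t)=h(t)z(0)$
for the solution of $\dot hh^{-1}=\xi$, $h(0)=1$.

\begin{proof}[Proof of Proposition \ref{isotopy}]
If $\varphi$ works for $g$, then $h\circ\varphi$ works for $hgc$, where
$h\in G$ and $c\in\KC$. So let $g=\exp(iX)$ with $X\in\oag$, and put
$a_t:=\exp(itX)$ for $0\le t\le1$. For $\eta\in i\fk$ we have
\[
\Ad(a_t)\eta=\cos(\ad tX)\eta+i\sin(\ad tX)\eta ,
\]
where the first term lies in $i\fk$ and the second in $\fp$. The eigenvalues of
$\ad tX$ lie in $(-\frac\pi2,\frac\pi2)$, so $\cos(\ad tX)$ is invertible on
$i\fk$. Hence
\begin{equation}\label{span}
\fp+\Ad(a_t)(i\fk)=\fp+i\fk=i\fu .
\end{equation}
Since $U$ is transitive on the complex manifold $Z$, we have
$(i\fu).z=i(\fu.z)=T_zZ$. Thus the linear maps
\[
\fp\oplus i\fk\to T_zZ,\qquad(\xi,\eta)\mapsto(\xi+\Ad(a_t)\eta).z,
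\]
form a surjective morphism of vector bundles over $[0,1]\times Z$. A smooth
right inverse provides smooth functions $\xi(t,z)\in\fp$ and
$\eta(t,z)\in i\fk$ with
\[
\bigl(\xi(t,z)+\Ad(a_t)\eta(t,z)\bigr).z=(iX).z .
\]
Let $\varphi$ be the time-one map of the time-dependent vector field
$\xi(t,z).z$ on the compact manifold $Z$. An integral curve $z(t)$ stays in one
$G$-orbit. The curve $w(t):=a_t^{-1}z(t)$ satisfies
\[
\dot w=\bigl(\Ad(a_t^{-1})(\xi-iX)\bigr).w=-\eta.w ,
\]
so it stays in one $\KC$-orbit. Thus $\varphi$ preserves every $G$-orbit and
$g^{-1}\circ\varphi$ preserves every $\KC$-orbit. For a dual pair it follows
that $g\kappa\cap\gamma=\varphi(\kappa\cap\gamma)$ is non-empty and compact.
\end{proof}

\noindent
We now pass to the closure of $\OAG$, keeping the notation of
\S\ref{incidence}.

\begin{lem}\label{connected}
If $\kappa$ is not closed and $g\in\cl(\OAG)$, then $g\cl(\kappa)\cap T$ is
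connected.
\end{lem}

\begin{proof}
Write $M_x:=x\cl(\kappa)\cap T$. For $x\in\OAG$ this set is connected: by
Prop.~\ref{isotopy} and Lemma~\ref{slice} it is homeomorphic to the $K$-orbit
$\kappa\cap\gamma$.

Suppose that $M_g$ is covered by disjoint open sets $V_1,V_2\subset Z$, both of
which meet it. By compactness, $M_x\subset V_1\cup V_2$ for all $x$ in a
connected open neighborhood $W$ of $g$. We claim that $M_x$ meets $V_1$ for
every $x\in W$. The same then holds for $V_2$, and any $x\in W\cap\OAG$ gives a
contradiction.

Choose $k\in K$ such that $kY$ meets $g\cl(\kappa)\cap V_1$, and consider
\[
I:=\{(x,z)\in\GC\times kY:\ z\in x\cl(\kappa)\}.
\]
The map $(x,z)\mapsto(z,x^{-1}z)$ makes $I$ a bundle over
$kY\times\cl(\kappa)$ with connected fiber $Q$, so $I$ is an irreducible
variety. The projection $p:I\to\GC$ is proper. Its image contains $kB\KC$,
because $Y$ meets $\kappa$. Hence $p$ is dominant, and so it is a submersion on
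a dense open subset of $I$.

The set $I_1:=I\cap(W\times V_1)$ is non-empty, and it is open and closed in
$p^{-1}(W)$. Since it is open, $p(I_1)$ has interior points. Since it is
closed, $p:I_1\to W$ is proper, and $p(I_1)$ is an analytic subset of $W$ by
Remmert's proper mapping theorem. Thus $p(I_1)=W$, which proves the claim.
\end{proof}

\begin{prop}\label{avoid}
If $g\in\cl(\OAG)\cap E(\gamma)$, then $Gg\cap H=\emptyset$.
\end{prop}

\begin{proof}
It suffices to show that $gL\cap T=\emptyset$. For then $xgL$ misses $Y$ for
every $x\in G$, and $xg\notin H$ by Lemma~\ref{divisor}.

If $\kappa$ is closed, then $\gamma$ is open by duality. The non-empty compact
set $g\kappa\cap\gamma$ is then open and closed in the connected set $g\kappa$,
so $gL=g\kappa\subset\gamma$. By (b), $\gamma$ misses $Y$ and hence $T$.

If $\kappa$ is not closed, then $g\kappa$ is open in $g\cl(\kappa)$ and
$\gamma$ is open in $T$. So $g\kappa\cap\gamma$ is open and closed in
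$g\cl(\kappa)\cap T$. By Lemma~\ref{connected} the two sets coincide, and again
$gL\cap T=\emptyset$.
\end{proof}

\section{Determination of the cycle spaces}

\subsection{A contraction argument}\label{contraction}

The following is all that we need to know about the boundary of $\OAG$.

\begin{lem}\label{sequence}
Every $g\in\bd(\OAG)$ is the limit of a sequence $g_n=h_nu_nc_n$, with
$h_n\in G$, $u_n\in U$ and $c_n\in\KC$, such that $\Ad(h_n)\to0$ on a subspace
$\fv\subset\fg$ which together with $\theta\fv$ generates the Lie algebra
$\fg$.
\end{lem}

\begin{proof}
Write $g=\lim h_n\exp(iX_n)c_n$ with $X_n\in\oag$. We first arrange that $h_n$
is unbounded. If it is bounded, then passing to a subsequence gives $g=hac$
with $h\in G$, $c\in\KC$, $a=\exp(iX)$ and $X\in\cl(\oag)$. Since
$g\notin\OAG$, some root satisfies $\alpha(X)=\frac\pi2$. For
$0\ne e\in\fg_\alpha$ we get
\[
\Ad(a)(e+\theta e)=i(e-\theta e).
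\]
Thus $\zeta:=e-\theta e$ is a non-zero element of
$\fp\cap\Ad(a)\fk^{\mathbb C}$, and $g\in h\exp(n\zeta)\,a\KC$ for all $n$. So
we may use the constant sequence $g_n=g$, with $h_n=h\exp(n\zeta)$ and $u_n=a$.

In either case $g=\lim h_nu_nc_n$ with $h_n$ unbounded and $u_n\in U$. Apply
the decomposition $G=KAK$ to $h_n$ and absorb the last factor in $u_n$. We may
then assume that $h_n\in K\exp(R_n)$, with $R_n$ in the closed positive chamber
of $\fa$. After passing to a subsequence, $\alpha(R_n)\to\infty$ for some
simple root $\alpha$. Let $\fv$ be the sum of the root spaces $\fg_{-\beta}$,
where $\beta$ runs through the positive roots in whose expansion $\alpha$
occurs. Then $\Ad(h_n)\to0$ on $\fv$.

Finally, $\fg=\fv\oplus\mathfrak l\oplus\theta\fv$ with a Levi subalgebra
$\mathfrak l$ that normalizes $\fv$ and $\theta\fv$. The subalgebra generated
by $\fv$ and $\theta\fv$ is therefore a non-zero ideal, and $\fg$ is simple.
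\end{proof}

\begin{prop}\label{hypersurface}
Suppose that $G$ is not of Hermitian type, and let $H=BH\KC$ be an irreducible
algebraic hypersurface in $\GC$. Then $Gg\cap H\neq\emptyset$ for every
$g\in\bd(\OAG)$.
\end{prop}

\begin{proof}
The Picard group of $\GC$ is finite (\cite[\S4]{KKLV}), so $H$ is the zero set
of a regular function $f$. Its translates under $B\times\KC$ have the same
divisor, and a regular function without zeros on a connected semisimple group
is constant. Hence $f$ is an eigenfunction of $B\times\KC$.

The stabilizer of $H$ under right translation is a proper algebraic subgroup
containing $\KC$. Since $G$ is simple and not of Hermitian type,
$\fp^{\mathbb C}$ is an irreducible $\fk^{\mathbb C}$-module. The Lie algebra
of this stabilizer is therefore $\fk^{\mathbb C}$.

The set
\[
\mathcal W:=\{y\in\GC:Gy\cap H=\emptyset\}=\{y\in\GC:Ky\cap H=\emptyset\}
\]
is open and $(G\times\KC)$-invariant. For $\xi\in\fg$ and $y\in\mathcal W$
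define
\[
D_\xi(x,y):=\frac{d}{dt}\Big|_{t=0}f\bigl(x\exp(t\xi)y\bigr),\qquad
\|\xi\|_y:=\sup_{x\in G}\left|\frac{D_\xi(x,y)}{f(xy)}\right| .
\]
The quotient is unchanged when $x$ is multiplied on the left by an element of
$AN$, so the supremum can be taken over $K$. Thus $\|\xi\|_y$ is finite and
continuous in $(\xi,y)$. Substituting $xh$ for $x$ shows that
\begin{equation}\label{invariance}
\|\Ad(h)\xi\|_{hyc}=\|\xi\|_y\qquad(h\in G,\ c\in\KC).
\end{equation}

Suppose now that $g\in\bd(\OAG)\cap\mathcal W$. Take $g_n=h_nu_nc_n$ and $\fv$
as in Lemma~\ref{sequence}; we may assume that $u_n\to u\in U$. For large $n$
the point $g_n$, and with it $u_n$, lies in $\mathcal W$. Let $\xi\in\fv$. By
(\ref{invariance}) and continuity at $(0,g)$,
\[
\|\xi\|_{u_n}=\|\Ad(h_n)\xi\|_{g_n}\longrightarrow0 .
\]
We do not know that $u\in\mathcal W$, but we can pass to the limit in the
inequality
\[
|D_\xi(x,u_n)|\le\|\xi\|_{u_n}\,|f(xu_n)|\qquad(x\in G).
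\]
It follows that the holomorphic function $D_\xi(\cdot,u)$ vanishes on $G$, and
hence on $\GC$. This says that $f$ is right invariant under the one-parameter
group generated by $\Ad(u^{-1})\xi$. That group stabilizes $H$, and so
$\xi\in\Ad(u)\fk^{\mathbb C}$.

We have shown that the subalgebra $\fg\cap\Ad(u)\fk^{\mathbb C}$ contains
$\fv$. It is $\theta$-invariant, because the conjugation of $\fg^{\mathbb C}$
with respect to $\fu$ commutes with $\Ad(u)$, preserves $\fk^{\mathbb C}$, and
restricts to $\theta$ on $\fg$. Hence it is all of $\fg$, which is impossible
because $\fk^{\mathbb C}\ne\fg^{\mathbb C}$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{main}
Suppose that $G$ is not of Hermitian type. Then
\[
C(\gamma)=\OAG
\]
for every flag manifold $Z=\GC/Q$ and every $G$-orbit $\gamma\neq Z$. Moreover,
$\OAG$ is a connected component of $E(\gamma)$ itself.
\end{thm}

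\begin{proof}
By Prop.~\ref{isotopy}, $\OAG\subset E(\gamma)$. Let $H$ be the hypersurface of
Lemma~\ref{divisor}. A point $g\in\bd(\OAG)\cap E(\gamma)$ would satisfy
$Gg\cap H=\emptyset$ by Prop.~\ref{avoid} and $Gg\cap H\ne\emptyset$ by
Prop.~\ref{hypersurface}. So there is no such point, and the connected open set
$\OAG$ is closed in $E(\gamma)$. It is therefore the component of the identity
both in $E(\gamma)$ and in its interior.
\end{proof}

\medskip\noindent
The assumption that $G$ is not of Hermitian type entered only through the
irreducibility of $\fp^{\mathbb C}$ in Prop.~\ref{hypersurface}. The Hermitian
case, in which there are exceptional orbits, is not reproved here. It is the
subject of a note at the end of \cite{HN}, of \cite{N}, and of \cite{M5}, where
the classification is completed.

\noindent{\small Where an arXiv number is given, statement numbers refer to that version.}

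\end{document}
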